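\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}

\title{A Short Proof of Global Classical Solvability for the Compressible
Navier--Stokes System with Vacuum under Non-Slip Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Fan and Li: in a bounded 3D
domain with non-slip boundary conditions, the barotropic compressible
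Navier--Stokes system has a global classical solution if the initial energy is
small, even when the density has large oscillations and interior vacuum. We split
the pressure into the harmonic extension of its boundary values and a remainder.
To leading order the two parts solve a triangular system of ordinary differential
equations, one at the boundary points and one along the particle paths, and
Gr\"onwall's inequality bounds both. No derivative of the density enters the
uniform estimates, and the energy threshold depends on fewer norms of the data
than before.
\end{abstract}

\section{Introduction and the main result}

Let $\Omega\subset\R^3$ be a bounded connected domain of class $C^{2,1}$. The
density $\rho\ge0$ and the velocity $u$ of a viscous barotropic fluid in $\Omega$
obey
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-Lu+\na P=0,
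\end{cases}
\qquad L\triangleq\mu\Delta+\lambda\na\dv,
\end{equation}
where
\begin{equation}\label{phys}
P=P(\rho)=\rho^\gamma,\qquad\gamma\ge1,\qquad\mu>0,\qquad\lambda\ge\mu/3 .
\end{equation}
We prescribe the non-slip condition and the initial state,
\begin{equation}\label{IBC}
u|_{\pa\Omega}=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}

In the whole space, Matsumura--Nishida \cite{MN1} found global smooth solutions
near a constant state, and Hoff \cite{Hoff} treated discontinuous data of small
energy by estimating the material derivative of $u$. Weak solutions of arbitrary
energy are due to Lions \cite{Lions} and Feireisl--Novotn\'y--Petzeltov\'a
\cite{FNP}. Huang--Li--Xin \cite{HLX} obtained global classical solutions with
small energy, large oscillations and vacuum, and Cai--Li \cite{CaiLi} did so in
bounded domains with slip boundary conditions.

The non-slip condition is harder, because it supplies no boundary condition for
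the effective viscous flux. Matsumura--Nishida \cite{MN2} handled data close to
equilibrium in $H^3$. Perepelitsa \cite{P1,P2} constructed weak solutions of
Hoff's type without vacuum when $\mu/(\mu+\lambda)$ is small. Under a restriction
of the same kind, Huang--Xin--Yan \cite{HXY} and Wang--Zhong \cite{WZ} obtained
weak solutions with possibly unbounded density in a disc. Global classical
solutions with vacuum, for all viscosities in \eqref{phys}, were obtained by
Fan--Li \cite{FL}. Their proof, the only one known to us, divides $\Omega$ into
moving layers and estimates $\rho$ successively in $C^\alpha$, $W^{1,4}$ and $H^2$
near the boundary, using covariant calculus in Lagrangian coordinates. The purpose
of this paper is to prove their theorem by a much shorter argument.

We fix some notation. Function spaces are taken over $\Omega$ unless stated
otherwise, $\|\cdot\|_r$ is the norm of $L^r$, and
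\[
\begin{gathered}
d(x)\triangleq\operatorname{dist}(x,\pa\Omega),\qquad
\dot f=D_tf\triangleq f_t+u\cdot\na f,\qquad
\bar f\triangleq\frac1{|\Omega|}\int_\Omega f\,dx,\\
|f|_0\triangleq\sup_{\pa\Omega}|f|,\qquad
|f|_\alpha\triangleq\|f\|_{C^\alpha(\pa\Omega)} .
\end{gathered}
\]
The mean density $\bar\rho=\bar\rho_0$ is conserved. For given
$\alpha\in(0,1/4]$ and $M\ge1$, which may be large, we assume
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\le M,\qquad\bar\rho\ge M^{-1},\qquad\|\na u_0\|_2\le M,\\
|\rho_0(x)-\rho_0(y)|\le M|x-y|^\alpha\qquad
\text{for }x\in\overline\Omega,\ y\in\pa\Omega .
\end{gathered}
\end{equation}
The initial energy is
\[
C_0\triangleq\int_\Omega\Big(\frac12\rho_0|u_0|^2+G(\rho_0)\Big)dx,\qquad
G(\rho)\triangleq\rho\int_{\bar\rho}^\rho\frac{P(s)-P(\bar\rho)}{s^2}\,ds .
\]

\begin{theorem}\label{T1}
Let $3<q<6$. Suppose that $\rho_0\in W^{2,q}$ and $u_0\in H^2\cap H^1_0$ satisfy
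\eqref{data} and
\begin{equation}\label{comp}
-Lu_0+\na P(\rho_0)=\rho_0^{1/2}g\qquad\text{for some }g\in L^2 .
\end{equation}
There is $\ve>0$, depending only on $\mu,\lambda,\gamma,\alpha,M$ and $\Omega$,
with the following property. If $C_0\le\ve$, then \eqref{NS}--\eqref{IBC} has a
unique classical solution on $\Omega\times(0,\infty)$ such that, whenever
$0<\tau<T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{2,q}),\qquad
u\in C([0,T];H^2)\cap L^\infty(\tau,T;W^{3,q}),\\
u_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1),\qquad
\sqrt\rho\,u_t\in L^\infty(0,\infty;L^2).
\end{cases}
\end{equation}
Moreover $\rho\le2M$, and for each $r\in[1,\infty)$ there are $C,\eta>0$,
depending only on $r$ and the parameters above, such that
\begin{equation}\label{decay}
\|\rho(t)-\bar\rho\|_r+\|u(t)\|_{W^{1,6}}\le Ce^{-\eta t}\qquad(t\ge1).
\end{equation}
\end{theorem}

The second result of \cite{FL} then follows, as it does there, by an argument of
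Li--Xin \cite{LX}.

\begin{theorem}\label{T2}
If in addition $\rho_0$ vanishes somewhere, then for each $r>3$ there are
$\hat C,\hat\eta>0$, depending only on $r,\mu,\lambda,\gamma,\alpha,M,\Omega$,
such that $\|\na\rho(t)\|_r\ge\hat Ce^{\hat\eta t}$ for $t\ge1$.
\end{theorem}

Two remarks relate these statements to \cite{FL}.

\begin{remark}
In \cite[Theorem 1.1]{FL}, $\Omega$ is simply connected,
$0\le\rho_0\le M_0$, $\bar\rho\ge2\underline\rho/3$ and $\|u_0\|_{H^1}\le M_0$.
In fixed collars of $\pa\Omega$ it is further assumed that
$\rho_0\ge\underline\rho>0$, and that the $C^\alpha$, $W^{1,4}$ and $H^2$ norms of
$\rho_0$ and the $H^2$ norm of $u_0$ are at most $M_0$. By Morrey's inequality
these assumptions imply \eqref{data} with $\alpha=1/4$ and
$M=M(M_0,\underline\rho,\Omega)$. Hence Theorem \ref{T1} contains that theorem,
including the stated dependence of the constants.
\end{remark}

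\begin{remark}
In the compatibility condition of \cite{FL} the coefficient of $\na\dv u_0$ is
printed as $\mu+\lambda$, while the momentum equation has $\lambda$. The intended
condition is \eqref{comp}. It is forced by \eqref{class}, as one sees by letting
$t\to0$ in \eqref{NS}$_2$.
\end{remark}

Let us describe the proof. Put $p=P(\rho)-P(\bar\rho)$ and $\nu=\mu+\lambda$. As
in \cite{SWZ,P1,FL}, write $u=v+w$, where $Lv=\na p$, $Lw=\rho\dot u$, and $v,w$
vanish on $\pa\Omega$. Hoff's energy estimates control $w$. The function
$\nu\dv v-p$ is harmonic, so the density stays bounded once this function is
controlled on $\pa\Omega$. Three points lead to that control.

\emph{1. The splitting of the pressure.} Let $h$ be the harmonic function equal to
$p$ on $\pa\Omega$, and let $b=p-h$. Passing from $p$ to $b$ removes every
harmonic term from the pressure equation. In the linear model
$p_t=-\gamma P(\bar\rho)\dv v$, this leaves the closed equation
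$b_t=-\gamma P(\bar\rho)b/\nu$.

\emph{2. The damping on the boundary.} On $\pa\Omega$ one has
$\dv v=p/(2\mu+\lambda)$, up to a lower order term and a term controlled by $b$.
The boundary values of $p$ therefore solve a damped equation driven by $b$. Since
the coupling is triangular, it need not be small, and no restriction on the
viscosities arises.

\emph{3. Only the distance to the boundary is followed.} We measure $h$ in
$C^\alpha$ and $b$ by $\sup d^{-\alpha}|b|$. To transport the latter it suffices
to bound $|u|/d$. The uniform estimates thus need no Lipschitz bound for $u$, no
cut-off moving with the fluid, and no lower bound for $\rho$.

The evolution estimate for the pair $(h,b)$ in Section \ref{S4} is the new step.
The other ingredients have the following sources. The H\"older condition at
boundary points in \eqref{data} is equivalent to one introduced by Perepelitsa
\cite{P1}. Smallness is gained by interpolating a bounded H\"older norm with the
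decaying energy, as in \cite{FL}. The constant $1/(2\mu+\lambda)$ is classical in
the theory of the Cosserat spectrum, and the auxiliary function in Lemma
\ref{Lharm} is Crouzeix's \cite{Cr}; see \cite{We} for the $L^r$ theory. Section
\ref{S3} follows Hoff's method \cite{Hoff}, and Section \ref{S5} is the
logarithmic argument of \cite{BKM,HLX,SWZ}.

Section \ref{S2} contains the quoted results and the elliptic lemmas. The energy
estimates are in Section \ref{S3}, the pressure estimates in Section \ref{S4}, and
the bound for $\na\rho$ in Section \ref{S5}. Section \ref{S6} completes the
proofs.

\section{Preliminaries}\label{S2}

From now on $C$ and $c$ denote positive constants that depend only on
$\mu,\lambda,\gamma,\alpha,M,\Omega$ and on the Lebesgue exponents displayed. They
never depend on time.

\subsection{Some known facts}

We use the following local theory of Huang
\cite[Theorems 1.1 and 1.3, Proposition 3.1]{Huang}. Note that the lifespan is
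controlled by first order norms of the data.

\begin{lemma}\label{Lloc}
Let $3<q<6$, $\rho_0\ge0$, $\rho_0,P(\rho_0)\in W^{2,q}$ and
$u_0\in H^2\cap H^1_0$, and assume \eqref{comp}. There is $T>0$, depending only on
$\mu,\lambda,\gamma,q,\Omega$ and an upper bound for
$\|\rho_0\|_{W^{1,q}}+\|\na u_0\|_2$, such that \eqref{NS}--\eqref{IBC} has a
unique solution on $[0,T]$ with
\begin{equation}\label{loc}
\begin{cases}
\rho,P\in C([0,T];W^{2,q}),\qquad u\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3),\\
u_t\in L^2(0,T;H^1_0),\qquad\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\
tu\in L^\infty(0,T;W^{3,q}),\quad tu_t\in L^\infty(0,T;H^2),\quad
tu_{tt}\in L^2(0,T;H^1_0).
\end{cases}
\end{equation}
\end{lemma}

By interpolation $u\in C([0,T];H^2)$, and $\rho_t,\na\rho,u_t,\na^2u$ are
continuous on $\overline\Omega\times(0,T]$. In particular the solution is
classical.

\begin{remark}
The lemma is stated in \cite{Huang} for smooth domains, and is used in \cite{FL}
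for $C^{2,1}$ domains. The passage is routine. The a priori estimates of
\cite[Sections 3 and 4]{Huang} involve the domain only through Sobolev
inequalities and through part 1) of Lemma \ref{Lstd} below with $k=0,1$. Exhaust
$\Omega$ by smooth domains $\Omega_j$ that are uniformly $C^{2,1}$. Keep $\rho_0$
and $g$, and take as initial velocity the solution $u_{0j}\in H^1_0(\Omega_j)$ of
$Lu_{0j}=Lu_0$. Then \eqref{comp} holds in $\Omega_j$, and $u_{0j}\to u_0$ in
$H^1_0$. The lifespan and the bounds are uniform in $j$, so a subsequence
converges to a solution in $\Omega$. The continuity of $\rho$ and $P$ in $W^{2,q}$
comes from their transport equations, and uniqueness is recalled in Section
\ref{S6}.
\end{remark}

For a scalar function $f$, let $Sf$ be the solution $v$ of
\[
Lv=\na f\ \text{ in }\Omega,\qquad v=0\ \text{ on }\pa\Omega .
\]
For $f\in C(\overline\Omega)$, let $\cH f$ be the harmonic function equal to $f$
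on $\pa\Omega$, and set
\[
\cQ f\triangleq f-\cH f,\qquad
\langle f\rangle\triangleq\sup_\Omega d^{-\alpha}|f|,\qquad
\|f\|_*\triangleq|f|_\alpha+\langle\cQ f\rangle .
\]

\begin{lemma}\label{Lstd}
1) For $1<r<\infty$ and $k=-1,0,1$, the operators $L$ and $\Delta$ are
isomorphisms from $W^{k+2,r}\cap W^{1,r}_0$ onto $W^{k,r}$. In particular
$\|Sf\|_{W^{1,r}}\le C\|f\|_r$. Also $\|Sf\|_{C^{1,\alpha}}\le C\|f\|_{C^\alpha}$.

2) For $f\in L^2$ one has $\|f-\bar f\|_2\le C\|\na f\|_{H^{-1}}$.

3) For $f\in C^\alpha(\overline\Omega)$ one has $\|\cH f\|_\infty=|f|_0$ and
\begin{equation}\label{H}
\|\cH f\|_{C^\alpha}+\|d^{1-\alpha}\na\cH f\|_\infty\le C|f|_\alpha,\qquad
\langle\cQ f\rangle\le C\|f\|_{C^\alpha}.
\end{equation}

4) If $\psi\in C(\R^3)$ vanishes outside $\Omega$ and
$\Delta\psi\in C^\alpha(\R^3)$, then $\psi\in C^2(\R^3)$ and
\begin{equation}\label{log}
\|\na^2\psi\|_\infty\le
C(1+\|\Delta\psi\|_\infty)\log(e+\|\Delta\psi\|_{C^\alpha}).
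\end{equation}
\end{lemma}

All four statements are classical. Part 1) is the $L^r$ and Schauder theory
\cite{ADN,Morrey}, and 2) is Ne\v cas' inequality \cite[Chapter III]{Galdi}. For
3), the bound $Cd(x)|x-y|^{-3}$ for the Poisson kernel \cite{Widman} gives
$|\cH f(x)-f(y)|\le C|f|_\alpha|x-y|^\alpha$ for $y\in\pa\Omega$, and the interior
gradient estimate does the rest. For 4), write $\na^2\psi$ as a singular integral
of $\Delta\psi$ and split it at the radius
$(e+\|\Delta\psi\|_{C^\alpha})^{-1/\alpha}$; see \cite[Chapter 4]{MB}.

Comparing $x$ with a nearest boundary point and using \eqref{H}, we see that
\begin{equation}\label{equiv}
c\|f\|_*\le\|f\|_\infty+
\sup_{x\in\Omega,\ y\in\pa\Omega}\frac{|f(x)-f(y)|}{|x-y|^\alpha}\le C\|f\|_* .
\end{equation}

\subsection{The Lam\'e system near the boundary}

We compute $Sf$ to leading order, first for harmonic $f$ and then for $f$
vanishing on $\pa\Omega$.

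\begin{lemma}\label{Lharm}
If $h\in C^\alpha(\overline\Omega)$ is harmonic, then
$|(2\mu+\lambda)\dv Sh-h|_\alpha\le C\|h\|_4$.
\end{lemma}

\begin{proof}
Let $v=Sh\in C^{1,\alpha}(\overline\Omega)$ and $\xi=h-\lambda\dv v$. Since
$\nu\Delta\dv v=\Delta h=0$, we have
\[
\mu\Delta v=\na\xi,\qquad\Delta\xi=0 .
\]
Fix $\phi\in C^{2,1}(\overline\Omega)$ with $\phi=0$ and $\na\phi\ne0$ on
$\pa\Omega$, and put $W=2\mu\na\phi\cdot v-\phi\,\xi$. This function is continuous
on $\overline\Omega$ and vanishes on $\pa\Omega$. In $\Delta W$ the terms
$2\mu\na\phi\cdot\Delta v$ and $-2\na\phi\cdot\na\xi$ cancel, so that
\[
\Delta W=4\mu\na^2\phi:\na v+2\mu\na\Delta\phi\cdot v-\xi\Delta\phi,\qquad
\|\Delta W\|_4\le C\|h\|_4 .
\]
By the maximum principle $W$ is the $W^{2,4}$ solution of this Dirichlet problem.
As $\alpha\le1/4$, we get $\|\na W\|_{C^\alpha}\le C\|h\|_4$. On $\pa\Omega$ both
$\phi$ and $v$ vanish, and each $\na v^i$ is parallel to $\na\phi$. Hence
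\[
\na\phi\cdot\na W=|\na\phi|^2(2\mu\dv v-\xi)
=|\na\phi|^2\big((2\mu+\lambda)\dv v-h\big)\quad\text{on }\pa\Omega,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{Lzero}
Let $b\in C^\alpha(\R^3)$ vanish outside $\Omega$. Then $b=\Delta\psi+\tilde b$,
where $\psi\in C^2(\R^3)$ and $\tilde b\in C^\alpha(\R^3)$ vanish outside $\Omega$
and satisfy
\[
|\na\psi|\le C\langle b\rangle d^{1+\alpha},\qquad
\|\tilde b\|_{C^\alpha}\le C\langle b\rangle .
\]
Consequently $Sb=\nu^{-1}\na\psi+S\tilde b$.
\end{lemma}

\begin{proof}
We cut off the Newtonian potential at the scale $d$. Let $\Gamma$ be the
fundamental solution of $\Delta$, and let $\chi\in C_c^\infty(\{|z|<1/2\})$ equal
$1$ near $0$. Then $\Delta(\chi\Gamma)=\delta_0-\zeta$ with
$\zeta\in C_c^\infty(\{|z|<1/2\})$. Define
\[
\psi(x)=\int_\Omega\Gamma(x-y)\,\chi\Big(\frac{x-y}{d(y)}\Big)b(y)\,dy,\qquad
\tilde b(x)=\int_\Omega\zeta\Big(\frac{x-y}{d(y)}\Big)\frac{b(y)}{d(y)^3}\,dy .
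\]
By scaling and Fubini's theorem, $\Delta\psi=b-\tilde b$ in $\mathcal D'(\R^3)$.
The integrands vanish unless $|x-y|\le d(y)/2$, and in that case $x\in\Omega$,
$\frac23d(x)\le d(y)\le2d(x)$ and $|x-y|\le d(x)$. Therefore
\[
|\na\psi(x)|\le C\langle b\rangle d(x)^\alpha\int_{|z|\le d(x)}\frac{dz}{|z|^2}
\le C\langle b\rangle d(x)^{1+\alpha},\qquad
|\tilde b|+d\,|\na\tilde b|\le C\langle b\rangle d^\alpha .
\]
The last bound gives
$|\tilde b(x)-\tilde b(x')|\le C\langle b\rangle|x-x'|^\alpha$: use the gradient
if $|x-x'|\le\frac12\max\{d(x),d(x')\}$, and the size of $\tilde b$ otherwise.
Thus $\psi\in C^2(\R^3)$ by Lemma \ref{Lstd}. Finally, $\na\psi=0$ on $\pa\Omega$
and $L\na\psi=\nu\na(b-\tilde b)$.
\end{proof}

The next lemma collects what we shall use.

\begin{lemma}\label{LS}
Let $f\in C^\alpha(\overline\Omega)$, $v=Sf$ and $\theta=\alpha/(1+\alpha)$. Then
\begin{align}
|(2\mu+\lambda)\dv v-f|_\alpha&\le C\big(\langle\cQ f\rangle+|f|_0\big),
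\label{Sa}\\
\|v/d\|_\infty+|f|_0&\le C\|f\|_*^{1-\theta}\|f\|_4^\theta,\label{Sb}\\
\|\na v\|_\infty&\le C(1+\|f\|_*)\log(e+\|f\|_{C^\alpha}).\label{Sc}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lzero} to $b=\cQ f$, extended by zero. This gives
\[
v=V+\nu^{-1}\na\psi,\qquad V\triangleq S\cH f+S\tilde b,\qquad
\|V\|_{C^{1,\alpha}}\le C\|f\|_* .
\]
On $\pa\Omega$ we have $\Delta\psi=0$ and $f=\cH f$. So \eqref{Sa} follows from
Lemma \ref{Lharm} and $\|S\tilde b\|_{C^{1,\alpha}}\le C\langle b\rangle$.
Estimate \eqref{Sc} follows from \eqref{log}, because
$\|\Delta\psi\|_\infty\le C\|f\|_*$ and
$\|\Delta\psi\|_{C^\alpha}\le C\|f\|_{C^\alpha}$.

To prove \eqref{Sb}, choose $r_0\le1$ such that $\Omega$ has an interior tangent
ball of radius $r_0$ at each $y\in\pa\Omega$. Let $n$ be the inner unit normal at
$y$, and let $0<s\le r\le r_0$. Since $V(y)=0$, Taylor's formula and the bound for
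$\na\psi$ give
\[
|s^{-1}v(y+sn)-\pa_nV(y)|\le Cr^\alpha\|f\|_* .
\]
Comparing this with the same inequality for $s=r$, we obtain
$|v|/d\le r^{-1}\|v\|_\infty+Cr^\alpha\|f\|_*$ where $d\le r$. This bound is
trivial where $d>r$. Also $\|v\|_\infty\le C\|v\|_{W^{1,4}}\le C\|f\|_4$.
Averaging $f$ over the ball of radius $r$ centred at $y+rn$ and using
\eqref{equiv}, we find $|f(y)|\le Cr^{-3/4}\|f\|_4+Cr^\alpha\|f\|_*$. Hence
\[
\|v/d\|_\infty+|f|_0\le C\big(r^{-1}\|f\|_4+r^\alpha\|f\|_*\big)
\qquad(0<r\le r_0).
\]
As $\|f\|_4\le C\|f\|_*$, for $f\ne0$ we may take
$r=c(\|f\|_4/\|f\|_*)^{1/(1+\alpha)}$.
\end{proof}

\section{A priori estimates I: Energy estimates}\label{S3}

In Sections \ref{S3}--\ref{S5}, $(\rho,u)$ is a solution in the class \eqref{loc}
on some interval $[0,T]$, and its data satisfy \eqref{data} and $C_0\le1$. Set
\[
p=P(\rho)-P(\bar\rho),\qquad v=Sp,\qquad w=u-v,\qquad
\bT=\mu\na u+(\lambda\dv u-p)I,
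\]
with $(\na u)_{ij}=\pa_ju^i$. Then \eqref{NS} gives
\begin{equation}\label{eqs}
\dot p=-\gamma P\dv u,\qquad\rho\dot u=\dv\bT=Lu-\na p=Lw,
\end{equation}
and $w=\dot u=0$ on $\pa\Omega$. The quantity
\[
m(t)\triangleq|p|_0+\|v/d\|_\infty+\|\na w\|_\infty
\]
belongs to $L^1(0,T)$ by \eqref{loc}. Our aim is the following lemma, which is
proved at the end of Section \ref{S4}.

\begin{lemma}\label{Lboot}
There is $\ve>0$, depending only on $\mu,\lambda,\gamma,\alpha,M,\Omega$, such
that if $C_0\le\ve$ and
\begin{equation}\label{hyp}
\sup_{\Omega\times[0,T]}\rho\le3M,\qquad\int_0^Tm\,dt\le2,
\end{equation}
then
\begin{equation}\label{concl}
\sup_{\Omega\times[0,T]}\rho\le2M,\qquad\int_0^Tm\,dt\le1 .
\end{equation}
\end{lemma}

We assume \eqref{hyp} until the end of Section \ref{S5}, and write
\[
E=\int_\Omega\Big(\frac12\rho|u|^2+G(\rho)\Big)dx,\qquad
Y=\|\na u\|_2,\qquad Z=\|\sqrt\rho\,\dot u\|_2 .
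\]
The energy identity $E'+\mu Y^2+\lambda\|\dv u\|_2^2=0$ yields
\begin{equation}\label{energy}
E(t)+\mu\int_0^tY^2ds\le C_0 .
\end{equation}
Since $0\le\rho\le3M$ and $M^{-1}\le\bar\rho\le M$, the functions $G(\rho)$,
$(\rho-\bar\rho)^2$, $p(\rho-\bar\rho)$ and $p^2$ are comparable. As
$\rho-\bar\rho$ has mean zero, Ne\v cas' inequality gives
\[
\|p\|_2^2\le C\int_\Omega(p-\bar p)(\rho-\bar\rho)\,dx
\le C\|\na p\|_{H^{-1}}\|p\|_2 .
\]
By \eqref{eqs} and Poincar\'e's inequality it follows that
\begin{equation}\label{coer}
\|p\|_2\le C(Y+Z),\qquad E\le C(Y^2+Z^2).
\end{equation}
Moreover $\|w\|_{H^2}\le CZ$ and $\|\na v\|_6\le C\|p\|_6\le C\|p\|_2^{1/3}$, so
\begin{equation}\label{L6}
\|\na u\|_6^3\le C(Z^3+\|p\|_2),\qquad
\|\na u\|_4^4\le Y\|\na u\|_6^3\le CY(Z^3+Y+Z).
\end{equation}

\begin{lemma}\label{Lhoff}
There are $\ve_1,\kappa>0$, depending only on $\mu,\lambda,\gamma,M,\Omega$, such
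that if $C_0\le\ve_1$, then with $\omega(t)=e^{\kappa t}-1$,
\begin{gather}
\sup_{[0,T]}e^{\kappa t}(E+Y^2)+\int_0^Te^{\kappa t}(Y^2+Z^2)\,dt\le C,
\label{h1}\\
\sup_{[0,T]}\omega Z^2+\int_0^T\omega\|\na\dot u\|_2^2\,dt\le C.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
The computations below are justified for $t>0$ by \eqref{loc}. They may be
integrated from $t=0$, because $u\in C([0,T];H^2)$ and $Z$ is bounded.

Let $J=\frac\mu2|\na u|^2+\frac\lambda2(\dv u)^2-p\dv u$. From
$D_t\na u=\na\dot u-(\na u)^2$ and \eqref{eqs} we get
\[
\dot J=\bT:\na\dot u-\bT:(\na u)^2+\gamma P(\dv u)^2,\qquad
\int_\Omega\bT:\na\dot u\,dx=-Z^2 .
\]
Now $\frac d{dt}\int J\,dx=\int(\dot J+J\dv u)\,dx$ and
$\|\na u\|_3^3\le Y\|\na u\|_4^2$. Thus \eqref{L6} and Young's inequality give
\[
\frac d{dt}\int_\Omega J\,dx+Z^2\le CY^2+CY^{3/2}(Z^3+Y+Z)^{1/2}
\le\frac12Z^2+C(Y^2+Y^6).
\]
For a large constant $K$, the function $\Phi=KE+\int J\,dx$ is therefore
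comparable to $E+Y^2$ and satisfies
\[
\Phi'+\tfrac12(Y^2+Z^2)\le CY^2\Phi^2,\qquad\Phi(0)\le C .
\]
In particular $\big((1+\Phi)^{-1}\big)'\ge-CY^2$. By \eqref{energy} this implies
$\Phi\le C$ when $C_0$ is small. Using \eqref{coer}, we then find $\kappa>0$ with
\[
\Phi'+\kappa\Phi+\tfrac14(Y^2+Z^2)\le CY^2\Phi,
\]
and \eqref{h1} follows from Gr\"onwall's inequality and \eqref{energy}.

Next apply $\pa_t+\dv(u\,\cdot)$ to $\rho\dot u^i=\pa_j\bT_{ij}$. The result is
\[
\rho D_t\dot u^i=\pa_j\big(D_t\bT_{ij}+\bT_{ij}\dv u-\bT_{ik}\pa_ku^j\big)
=(L\dot u)^i+\pa_jR_{ij},\qquad|R|\le C(|\na u|+|\na u|^2).
\]
Testing with $\dot u$ and using \eqref{L6}, we obtain
\[
(Z^2)'+\mu\|\na\dot u\|_2^2\le C(Y^2+\|\na u\|_4^4)\le C(Y^2+Z^2)(1+Z^2).
\]
Hence
\[
(\omega Z^2)'+\mu\omega\|\na\dot u\|_2^2
\le C(Y^2+Z^2)\,\omega Z^2+Ce^{\kappa t}(Y^2+Z^2).
\]
Since $\omega(0)=0$, Gr\"onwall's inequality and \eqref{h1} give \eqref{h2}.
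\end{proof}

\begin{lemma}\label{Lw}
If $C_0\le\ve_1$, then
\begin{equation}\label{w}
\|p(t)\|_4\le CC_0^{1/8}e^{-\kappa t/8},\qquad
\int_0^T\|\na w\|_{C^\alpha}dt\le C,\qquad
\int_0^T\|\na w\|_\infty dt\le CC_0^{1/28}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{h1},
$\|p\|_4^4\le C\|p\|_2^2\le CE\le CC_0^{1/2}e^{-\kappa t/2}$. This is the first
bound. Next,
$\|w\|_{W^{2,4}}\le C\|\rho\dot u\|_4\le CZ^{1/4}\|\na\dot u\|_2^{3/4}$, so
\[
\int_0^T\|w\|_{W^{2,4}}dt\le C\Big(\int_0^TZ^2dt\Big)^{1/8}
\Big(\int_0^T\omega\|\na\dot u\|_2^2dt\Big)^{3/8}
\Big(\int_0^\infty\omega^{-3/4}dt\Big)^{1/2}\le C .
\]
This gives the second bound. Finally,
$\int Ydt\le(\int Y^2dt)^{1/4}(\int Y^{2/3}dt)^{3/4}\le CC_0^{1/4}$, whence
\[
\int_0^T\|\na w\|_2\,dt\le C\int_0^T(Y+\|p\|_2)\,dt\le CC_0^{1/4}.
\]
The third bound now follows from the Gagliardo--Nirenberg inequality
$\|\na w\|_\infty\le C\|\na w\|_2^{1/7}\|w\|_{W^{2,4}}^{6/7}$ and H\"older's
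inequality in time.
\end{proof}

\section{A priori estimates II: The pressure near the boundary}\label{S4}

\subsection{The harmonic part and the remainder}

\begin{lemma}\label{Lkey}
If \eqref{hyp} holds and $C_0\le\ve_1$, then $\|p(t)\|_*\le C$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
By \eqref{data} and \eqref{equiv}, $\|p(0)\|_*\le C$. Put
\[
h=\cH p,\qquad b=\cQ p,\qquad\ell=\cH(\dv u),\qquad
\cR(t)=m\|p\|_*+\|\na w\|_{C^\alpha}.
\]
Taking the divergence of $Lv=\na p$ shows that $\nu\dv v-p$ is harmonic. It is
therefore annihilated by $\cQ$, that is,
\begin{equation}\label{div}
\dv u=\nu^{-1}b+\ell+\cQ\dv w .
\end{equation}
We have $|w|\le d\|\na w\|_\infty$ in $\Omega$, and $\dv u=n\cdot\pa_nu$ on
$\pa\Omega$. With the maximum principle this gives
\begin{equation}\label{m}
|u|\le md,\qquad\|\ell\|_\infty\le m,\qquad\|h\|_\infty\le\min\{m,C\}.
\end{equation}
By \eqref{Sa}, $|\dv u|_\alpha\le C(\|p\|_*+\|\na w\|_{C^\alpha})$. So \eqref{H}
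and \eqref{m} yield
\begin{equation}\label{prod}
\|h\ell\|_{C^\alpha}
\le C\big(\|h\|_\infty|\dv u|_\alpha+\|\ell\|_\infty|p|_\alpha\big)\le C\cR .
\end{equation}
Since $u$ vanishes on the boundary, the pressure equation in \eqref{eqs} reduces
there to
\begin{equation}\label{bdry}
p_t=-\gamma P(\bar\rho)\ell-\gamma h\ell\qquad\text{on }\pa\Omega .
\end{equation}

\emph{Step 1. The remainder.} As $p\in C^1(\overline\Omega\times(0,T])$, equation
\eqref{bdry} gives
\[
h_t=\cH p_t=-\gamma P(\bar\rho)\ell-\gamma\cH(h\ell)\qquad\text{in }\Omega .
\]
On the other hand, by \eqref{eqs}, \eqref{div} and $P=P(\bar\rho)+h+b$,
\[
\dot p=-\gamma P\big(\nu^{-1}b+\cQ\dv w\big)-\gamma\big(P(\bar\rho)+h+b\big)\ell .
\]
In $\dot b=\dot p-h_t-u\cdot\na h$ the linear term $\gamma P(\bar\rho)\ell$
cancels, and we are left with
\begin{equation}\label{b}
\dot b+\gamma\nu^{-1}Pb
=-\gamma P\,\cQ\dv w-\gamma\cQ(h\ell)-\gamma b\ell-u\cdot\na h .
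\end{equation}
Each term on the right is at most $Cd^\alpha\cR$ in absolute value. For the first
two this follows from \eqref{H} and \eqref{prod}. For the last two, \eqref{m} and
\eqref{H} give $|b\ell|\le m\langle b\rangle d^\alpha$ and
$|u\cdot\na h|\le md\cdot Cd^{\alpha-1}|p|_\alpha$.

Let $X(t)$ be a particle path in $\Omega$, so that $X'=u(X,t)$. By \eqref{m},
$|\frac d{dt}d(X)|\le m\,d(X)$ for almost every $t$. Hence \eqref{hyp} gives
$d(X(s))\le e^2d(X(t))$ for all $s,t\in[0,T]$. We integrate \eqref{b} along $X$,
using only that the coefficient $\gamma\nu^{-1}P$ is nonnegative, and divide by
$d(X(t))^\alpha$. This yields
\begin{equation}\label{B}
\langle b(t)\rangle\le C\langle b(0)\rangle+C\int_0^t\cR\,ds .
\end{equation}

\emph{Step 2. The boundary values.} With
$a=\gamma P(\bar\rho)/(2\mu+\lambda)\ge c$, equation \eqref{bdry} reads
\[
p_t+ap=-a\big((2\mu+\lambda)\dv v-p\big)-\gamma P(\bar\rho)\dv w-\gamma h\ell
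\qquad\text{on }\pa\Omega .
\]
By \eqref{Sa}, \eqref{prod} and $|p|_0\le C$, the $C^\alpha(\pa\Omega)$ norm of
the right side is at most $C(1+\langle b\rangle+\cR)$. Duhamel's formula gives
\begin{equation}\label{A}
|p(t)|_\alpha\le|p(0)|_\alpha+C+C\sup_{0\le s\le t}\langle b(s)\rangle
+C\int_0^t\cR\,ds .
\end{equation}

Combining \eqref{B}, \eqref{A} and \eqref{w}, we arrive at
\[
\|p(t)\|_*\le C+C\int_0^tm(s)\|p(s)\|_*\,ds .
\]
The left side is continuous in $t$, because $p\in C([0,T];C^\alpha)$. Gr\"onwall's
inequality and \eqref{hyp} complete the proof.
\end{proof}

\subsection{The proof of Lemma \ref{Lboot}}

Let $C_0\le\ve_1$. By \eqref{Sb}, Lemma \ref{Lkey} and \eqref{w}, and since
$\theta\le1/5$,
\begin{equation}\label{small}
\int_0^Tm\,dt\le\int_0^T\big(C\|p\|_4^\theta+\|\na w\|_\infty\big)dt
\le CC_0^{\theta/8}.
\end{equation}
By \eqref{div} and \eqref{m}, $|\dv u-\nu^{-1}p|\le Cm$. Wherever $\rho\ge M$ we
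have $p\ge0$, and hence $\dot\rho=-\rho\dv u\le Cm\rho$. Since $\rho_0\le M$,
integration along particle paths gives
\[
\rho\le M\exp\big(CC_0^{\theta/8}\big)\qquad\text{in }\Omega\times[0,T].
\]
Together with \eqref{small}, this implies \eqref{concl} when $C_0$ is small
enough. \qed

\section{A priori estimates III: The gradient of the density}\label{S5}

In view of the lifespan in Lemma \ref{Lloc}, one more estimate is enough.

\begin{lemma}\label{Lgrad}
If \eqref{hyp} holds and $C_0\le\ve_1$, then
$\Lambda(t)=\log(e+\|\na\rho(t)\|_6)$ satisfies
\begin{equation}\label{grad}
\Lambda'\le C\big(\Lambda+\|\na\dot u\|_2\big)\qquad\text{a.e. in }(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{NS}$_1$ in $x$ and test with $|\na\rho|^4\na\rho$ to get
\[
\frac d{dt}\|\na\rho\|_6\le C\|\na u\|_\infty\|\na\rho\|_6+C\|\na^2u\|_6 .
\]
By \eqref{eqs} and Lemma \ref{Lstd},
\[
\|\na^2u\|_6\le C(\|\na\dot u\|_2+\|\na\rho\|_6),\qquad
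\|\na w\|_\infty\le C\|\na\dot u\|_2 .
\]
Since $\|p\|_{C^\alpha}\le C(1+\|\na\rho\|_6)$, estimate \eqref{Sc} and Lemma
\ref{Lkey} give $\|\na v\|_\infty\le C\Lambda$. Dividing by $e+\|\na\rho\|_6$, we
obtain \eqref{grad}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. The initial pressure.} Lemma \ref{Lloc} requires
$P(\rho_0)\in W^{2,q}$, which needs an argument when $1<\gamma<2$. We use the
square root estimate of Lions--Villani \cite{LV} and include its proof.

By \eqref{equiv} and \eqref{Sb}, $|\rho_0-\bar\rho|_0\le CC_0^{\theta/4}$. After
decreasing the $\ve$ of Lemma \ref{Lboot}, we thus have $\rho_0>0$ on
$\pa\Omega$. Choose $0\le\chi\in C_c^\infty(\Omega)$ equal to $1$ near the compact
set $\{\rho_0=0\}$, and put $f=\chi\rho_0+\delta$ with $0<\delta<1$. For each $i$,
integration by parts and H\"older's inequality give
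\[
I_i\triangleq\int_\Omega\frac{|\pa_if|^{2q}}{f^q}\,dx
=\frac{2q-1}{q-1}\int_\Omega\frac{|\pa_if|^{2q-2}}{f^{q-1}}\,\pa_i^2f\,dx
\le3I_i^{1-1/q}\|\pa_i^2f\|_q .
\]
Hence
$\na^2f^\gamma=\gamma f^{\gamma-1}\big(\na^2f+(\gamma-1)f^{-1}\na f\otimes\na f\big)$
is bounded in $L^q$ as $\delta\to0$, and $(\chi\rho_0)^\gamma\in W^{2,q}$. Away
from $\{\rho_0=0\}$ the chain rule applies. So $P(\rho_0)\in W^{2,q}$.

\emph{Step 2. Uniqueness.} Let $(\rho,u)$ be a solution in the class \eqref{loc},
and let $(\rho_1,u_1)$ be a solution with the same data and with the regularity
\eqref{class} on $[0,T]$. The differences $\sigma=\rho_1-\rho$ and $U=u_1-u$
satisfy
\begin{gather*}
\sigma_t+\dv(\sigma u)=-\dv(\rho_1U),\\
\rho_1(U_t+u_1\cdot\na U)-LU
=-\na\big(P(\rho_1)-P(\rho)\big)-\sigma\dot u-\rho_1U\cdot\na u .
\end{gather*}
Test these equations with $\sigma$ and $U$. For
$D=\|\sigma\|_2^2+\|\sqrt{\rho_1}\,U\|_2^2$ we find
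\[
D'\le K\big(1+\|\na u\|_\infty+\|\dot u\|_3^2\big)D,
\]
where $K$ depends on the suprema of $\rho$, $\rho_1$ and $|\na\rho_1|$. The
coefficient is integrable by \eqref{loc}, so $D=0$. The second equation then
becomes $LU=0$, and $U=0$.

\emph{Step 3. Global existence.} Let $[0,T^*)$ be the maximal interval such that
the solution of Lemma \ref{Lloc} exists and satisfies \eqref{loc} for all $T<T^*$.
Condition \eqref{hyp} holds for small $T$, and both quantities in it are
continuous in $T$. By Lemma \ref{Lboot}, \eqref{concl} holds for every $T<T^*$. So
do all the estimates of Sections \ref{S3}--\ref{S5}.

Suppose that $T^*<\infty$. By \eqref{h2}, $\|\na\dot u\|_2$ is integrable on
$(T^*/2,T^*)$. Then \eqref{grad} and \eqref{h1} show that
$\|\rho\|_{W^{1,6}}+\|\na u\|_2$ is bounded on that interval. At each of its times
the solution satisfies the assumptions of Lemma \ref{Lloc}, with
$g=-\sqrt\rho\,\dot u$, and the resulting lifespan is bounded below. Restarting
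close to $T^*$ extends the solution beyond $T^*$, a contradiction. Thus
$T^*=\infty$.

\emph{Step 4. Large time behaviour.} Let $t\ge1$ and $r\ge2$. By \eqref{h1},
\eqref{h2}, \eqref{L6} and $\rho\le2M$,
\[
\|\rho-\bar\rho\|_r^r\le CE\le Ce^{-\kappa t},\qquad
Z\le Ce^{-\kappa t/2},\qquad\|u\|_{W^{1,6}}\le Ce^{-\kappa t/6}.
\]
This proves \eqref{decay}. It also gives
$\|\sqrt\rho\,u_t\|_2\le Z+C\|u\|_{W^{1,6}}^2\le C$ for $t\ge1$. Together with
\eqref{loc}, this yields \eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to consider $r<\infty$. Since $\dot\rho=-\rho\dv u$, the density
remains zero along the particle path issuing from a zero of $\rho_0$. With
$\beta=(2r-6)/(5r-6)$, the Gagliardo--Nirenberg inequality for functions of mean
zero and \eqref{h1} give
\[
M^{-1}\le\bar\rho\le\|\rho-\bar\rho\|_\infty
\le C\|\rho-\bar\rho\|_2^{\beta}\|\na\rho\|_r^{1-\beta}
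\le Ce^{-\beta\kappa t/2}\|\na\rho\|_r^{1-\beta}.\qedhere
\]
\end{proof}

\end{document}
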